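\documentclass[nofootinbib,a4paper,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\scri}{\mathscr{I}^+}
\newcommand{\Kc}{K_{CMC}}
\newcommand{\Ky}{K_{\rm cyl}}
\newcommand{\Z}{\mathcal{Z}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Existence of stationary black hole trumpets on hyperboloidal slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Free evolutions of black holes on hyperboloidal slices benefit from initial data that are stationary for the gauge conditions as well as for the Einstein equations. For the slicing condition of Va\~n\'o-Vi\~nuales, whose source functions come from flat spacetime, such data had been approximated for two sets of parameters, without convergence near future null infinity ($\scri$). Here their existence is proved. First, for an explicit range of gauge parameters containing both sets, every Schwarzschild and subextremal Reissner-Nordstr\"om black hole is shown to have a conformally flat stationary trumpet that is smooth at $\scri$, with an algebraically determined radius. The same equations have uncountably many further trumpets whose conformal extrinsic curvature diverges at $\scri$. Then, conditions are given under which the lapse is positive or must change sign inside the horizon. Finally, smooth stationary trumpets are obtained for the Gamma-driver shift with advection terms, provided its driving coefficient is large enough.
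\end{abstract}

\maketitle

\section{Introduction}

The natural place to read off the gravitational waves of a black hole (BH) simulation is future null infinity, $\scri$. Hyperboloidal slices reach it while staying spacelike \cite{Friedrich}, and a time-independent conformal factor \cite{Zenginoglu} allows them to be evolved with standard formulations of the Einstein equations and hyperbolic gauge conditions \cite{VHH,VH}. If the BH is treated as a puncture, the slices are expected to settle to a trumpet, which ends on a cylinder inside the horizon. That end state is also the best starting point for the study of perturbations, since it has no gauge dynamics of its own.

On Cauchy slices, stationary trumpets are known for many slicing conditions, both for Schwarzschild \cite{Hannam,Bruegmann,BdO} and for Reissner-Nordstr\"om (RN) \cite{Li}, and stationary Gamma-driver coordinates were computed in \cite{Brown}. Hyperboloidal trumpets of constant mean curvature (CMC) are explicit \cite{Buchman}, but they do not solve the evolved gauge conditions considered here. Stationary hyperboloidal trumpets for a Bona-Mass\'o condition with a constant offset were computed in \cite{Ohme}. That condition does not involve the radial coordinate explicitly, so the problem is a single first-order equation.

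The closest work to the present one is \cite{VV}. It treats a slicing condition that has been evolved successfully, and whose source functions couple the slicing to the compactification. Imposing conformal flatness and shooting on a constant $c$ that rescales time, it obtains approximate Schwarzschild solutions for two sets of parameters. Convergence was found only in part of the domain, different integrators gave different values of $c$, and the possibility that no solution exists was left open. Attempts to include the Gamma-driver with advection terms were unsuccessful, and it was suggested that those terms might be incompatible with stationarity. Later work has followed the relaxation of the trumpet numerically \cite{Diagrams}, and has extended the evolutions to charged fields \cite{Alvares}, to three dimensions \cite{VV3D} and to BH binaries \cite{Zhu}, the latter with outer source functions built from a Schwarzschild slice of given mass. No existence proof for the stationary problem of \cite{VV} appears to be available.

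The aim of this work is to give one, for all masses and subextremal charges with a single choice of gauge (theorem~\ref{t:flat}), to determine the behaviour at the puncture (theorem~\ref{t:lapse}), and to include the advection terms in the shift (theorem~\ref{t:adv}). The reduction to Killing lapse and shift follows \cite{Ohme,VV}, and the use of $c$ as shooting parameter is taken from \cite{VV}. The tools are standard: invariant manifolds and topological shooting in the manner of Wa\.zewski \cite{Vander,Hartman}.

Sections~\ref{s:form} and \ref{s:gauge} set up the equations. Section~\ref{s:flat} constructs the conformally flat solutions and section~\ref{s:trumpet} studies their inner end. The Gamma-driver is treated in section~\ref{s:adv}, and section~\ref{s:comp} compares with the numerical results of \cite{VV}. One barrier argument is deferred to the appendix. Units with $G=1$ and unit speed of light are used, and negative mean curvature means expanding normals. Subscripts $z$ and $R$ denote derivatives.

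\section{Formulation}\label{s:form}

\subsection{Spherically symmetric variables}

The physical line element $d\tilde s^2$ is rescaled as in \cite{VV},
\begin{equation}
\Omega^2d\tilde s^2=-\alpha^2dt^2+\chi^{-1}\left[\gamma_{rr}(dr+\beta^rdt)^2+\gamma_{rr}^{-1/2}r^2d\Sigma^2\right],\qquad \Omega=-\Kc\frac{1-r^2}{6},
\end{equation}
where $d\Sigma^2$ is the unit sphere and $\Kc<0$ is a constant. The puncture is at $r=0$ and $\scri$ is at $r=1$. The other evolved variables are the physical mean curvature $\tilde K$, the conformal trace-free extrinsic curvature $A_{rr}$, and
\begin{equation}
\Lambda^r=\frac2r\left(\sqrt{\gamma_{rr}}-\frac1{\gamma_{rr}}\right)+\frac{\partial_r\gamma_{rr}}{\gamma_{rr}^2}.
\end{equation}

\subsection{Stationary slices}

The spacetime is
\[
d\tilde s^2=-A\,dV^2+2\,dV\,dR+R^2d\Sigma^2,\qquad A=1-\frac{2M}{R}+\frac{Q^2}{R^2},\qquad |Q|<M,
\]
and $R_\pm=M\pm\sqrt{M^2-Q^2}$. A spherical spacelike slice with outward proper length $l$ is described by
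\[
\frac{dR}{dl}=a,\qquad \frac{dV}{dl}=\frac1{a+b},\qquad a^2-b^2=A,\qquad a+b>0 .
\]
The functions $a$ and $b$ are the normal and tangential components of $\partial_V$. The extrinsic curvature has the double eigenvalue $b/R=:-k$ and a radial eigenvalue $q$. The Killing equation gives $db/dl=aq$ and $da/dl=A_R/2+bq$.

Put $z=-\ln r$, which increases from $\scri$ towards the puncture, and $g=\gamma_{rr}^{3/4}$. Then $dl=-gR\,dz$, so
\begin{equation}\label{ode}
R_z=-gaR,\qquad b_z=-gaRq,\qquad a_z=-gR\left(\tfrac12A_R+bq\right),\qquad k_z=ga(q+k).
\end{equation}
Choosing $\partial_t=c\,\partial_V$ with a constant $c>0$ gives
\begin{equation}\label{vars}
\begin{gathered}
\alpha=c\,\Omega a,\qquad \beta^r=-\frac{crk}{g},\qquad \chi=\frac{r^2}{g^{2/3}\Omega^2R^2},\qquad \tilde K=q-2k,\\
A_{rr}=\frac{2\gamma_{rr}}{3\Omega}(q+k),\qquad \Lambda^r=\frac{4\Theta}{3r\gamma_{rr}},\qquad \Theta:=\frac32(g^2-1)-\frac{g_z}{g}.
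\end{gathered}
\end{equation}
Conversely, any solution of \eqref{ode} with $a^2-b^2=A$ and $a+b>0$ defines a slice. Then \eqref{vars} is a time-independent solution of the constraints and of the $3+1$ evolution equations, with the Coulomb field if $Q\ne0$. This holds whatever the sign of $a$.

A \emph{hyperboloidal trumpet} is such a solution on $0<z<\infty$ with the following ends. As $z\to0$, the products $zR$, $za$ and $-zb$ have positive limits. As $z\to\infty$, $(R,a,g)\to(R_0,0,1)$ with $R_-<R_0<R_+$. It is called \emph{smooth} if all the evolved variables are $C^\infty$ on $0<r\le1$.

\section{Gauge conditions}\label{s:gauge}

\subsection{Hyperbolic lapse and shift}

With $'=\partial_r$, the slicing condition of \cite{VV} is
\begin{equation}\label{lapse}
\dot\alpha=\beta^r\alpha'-\hat\beta^r\hat\alpha'-\frac{m(1-r^2)+\alpha^2}{\Omega}(\tilde K-\Kc)+\frac{\Omega'}{\Omega}(\hat\beta^r\hat\alpha-\beta^r\alpha)+\frac{\xi(\hat\alpha-\alpha)}{\Omega},
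\end{equation}
where $\hat\alpha=-\Kc(1+r^2)/6$ and $\hat\beta^r=\Kc r/3$. The constants $m$ and $\xi$ are called $m_{cK}$ and $\xi_{cK}$ there. Throughout this work they satisfy
\begin{equation}\label{range}
\tfrac29\Kc^2<\xi\le6m .
\end{equation}

Two shift conditions are used in \cite{VV}. The first has no advection terms and its right-hand side is a multiple of $\Lambda^r$, so all conformally flat data ($g\equiv1$) are stationary for it. The second is the Gamma-driver
\begin{equation}\label{shift}
\dot\beta^r=\beta^r\beta^{r\prime}-\hat\beta^r\hat\beta^{r\prime}+\left(\lambda(1-r^2)+\tfrac34\alpha^2\chi\right)\Lambda^r+\eta(\hat\beta^r-\beta^r).
\end{equation}
An optional damping term proportional to $1/\Omega$ has been set to zero, as in the simulations of \cite{VV}.

\subsection{Stationary form of the slicing condition}

From now on lengths are scaled so that $\Kc=-3$. The scale-invariant parameters are
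\[
\mu=\frac{18m}{\Kc^2},\qquad \zeta=\frac{9\xi}{\Kc^2},
\]
and \eqref{range} reads $2<\zeta\le3\mu$. Define
\[
C=\coth z,\quad S=\frac1{\sinh z},\quad E=1+C=\frac1\Omega,\quad P=\mu E,\quad N=ca,\quad D=c^2A+P .
\]
Note that $C_z=-S^2=-E(E-2)$. Since $\alpha=\Omega N$ and $\hat\alpha=\Omega C$, the right-hand side of \eqref{lapse} divided by $\Omega$ is
\[
\beta^rN'+S^2-(N^2+P)(\tilde K+3)+\zeta E(C-N),
\]
with $\beta^rN'=c^2b(A_R/2+bq)$. Hence $\dot\alpha=0$ is equivalent to
\begin{align}
Dq&=G(z,N)+\tfrac12c^2bA_R-2(N^2+P)\frac bR,\label{q}\\
G(z,N)&:=S^2+\zeta E(C-N)-3(N^2+P)\nonumber\\
&\phantom{:}=E\left[(1+\zeta)(C-1)-(3\mu-\zeta)-\zeta N\right]-3N^2.\label{G}
\end{align}
The function $G/E$ is strictly decreasing in $z$, and in $N$ for $N\ge0$. Substituting \eqref{q} into \eqref{ode} gives
\begin{equation}\label{az}
D\,a_z=g\left[-RbG+(N^2+P)(2a^2-L)\right],\qquad L:=2A+\tfrac12RA_R=2-\frac{3M}R+\frac{Q^2}{R^2}.
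\end{equation}
On $R>R_-$ the function $L$ is less than $2$ and has a single zero $R_m\in(M,R_+)$. It is negative below $R_m$ and increasing above it.

A cylinder of constant $R\in(R_-,R_+)$ has $b=\sqrt{-A}$ and mean curvature $\Ky(R)=-L/(Rb)$. Differentiation gives
\begin{equation}\label{omega}
\omega^2(R):=-R^2b\,\frac{d\Ky}{dR}=2b^2+\frac{R^2A_R^2}{4b^2}+\frac{Q^2}{R^2}>0,
\end{equation}
and $\Ky$ decreases from $+\infty$ to $-\infty$. Define $R_*(z)$ and $R_0$ by
\[
\Ky(R_*(z))=\frac{G(z,0)}P=\frac{(1+\zeta)C-1}{\mu}-3,\qquad \Ky(R_0)=K_0:=\frac\zeta\mu-3\le0 .
\]
Then $R_*(z)$ increases strictly to $R_0$. At a point with $a=0$ and $b>0$, equation \eqref{az} becomes
\begin{equation}\label{zero}
D\,a_z=gRbP\left[\Ky(R)-\Ky(R_*(z))\right].
\end{equation}

\section{Stationary initial data with a conformally flat metric}\label{s:flat}

In this section and the next, $g\equiv1$. Let
\[
\bar k(c)=1-\frac{(1-c)(1+c+\zeta)}{2c^2},\qquad \nu(c)=\frac{2c\,\bar k}{\zeta+6c(1-\bar k)},
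\]
and let $c_{\min}\in(0,1)$ be the positive zero of $\bar k$. On $[c_{\min},1]$ one has $0\le\bar k\le1$ and $0\le\nu\le2/\zeta<1$.

\begin{theorem}\label{t:flat}
Assume \eqref{range}, and let $M>0$ and $|Q|<M$ be arbitrary.

(i) For some $c\in(c_{\min},1)$ there is a smooth conformally flat hyperboloidal trumpet that is stationary for \eqref{lapse}. It has $\tilde K=\Kc\,\bar k(c)$ at $\scri$, and its radius is the unique root in $(R_-,R_+)$ of
\begin{equation}\label{R0}
\frac{2R_0^2-3MR_0+Q^2}{R_0^2\sqrt{2MR_0-R_0^2-Q^2}}=-\Kc\left(1-\frac{\xi}{6m}\right).
\end{equation}

(ii) There are uncountably many other conformally flat stationary trumpets with $c\in(c_{\min},1)$ and the same $R_0$. For them $\alpha$, $\beta^r$, $\chi$ and $\tilde K$ are continuous at $\scri$, but $A_{rr}$ diverges like $(1-r)^{\nu(c)-1}$.

In both cases the lapse has at most one zero in $0<r\le1$. Such a zero is simple and has $R\le R_0$.
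\end{theorem}

The proof builds solutions near $\scri$, classifies what can happen to them on the way inwards, and then varies $c$.

\subsection{Solutions near future null infinity}

The centre manifold theorem is used in the following form \cite{Vander}. Suppose that the linearisation of a smooth vector field at an equilibrium has no eigenvalue with positive real part. Then, for each finite $n$, there is a locally invariant $C^n$ manifold tangent to the centre subspace. It contains every orbit that stays close enough to the equilibrium for all negative times.

Introduce $v=1/(zR)$ and $y=za$, on the branch $b<0$.

\begin{lemma}\label{l:local}
For $c\in(c_{\min},1]$ there is exactly one solution of \eqref{ode}, \eqref{q} with $v=\bar k+O(z)$ and $y\to1$. The functions $v$ and $y$ are smooth on an interval $[0,z_1]$ independent of $c$, on which $R>R_+$. They depend continuously on $c$. As $c\to c_{\min}$, $R(z_1)\to\infty$ while $a(z_1)$ stays bounded.

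For $c$ in a compact subset of $(c_{\min},1]$, this solution is the member $d=0$ of a continuous family with $|d|$ small, in which $v(z_1)$ is displaced by $d$. If $d\ne0$, then $v-\bar k$ is asymptotic to a non-zero multiple of $z^\nu$, and $A_{rr}$ to a non-zero multiple of $z^{\nu-1}$.
\end{lemma}

\begin{proof}
Equations \eqref{ode} and \eqref{az} become
\[
zv_z=v(y-1),\qquad vz^3D\,y_z=F,
\]
\[
F:=z^2G\sqrt{y^2-z^2A}+v(c^2y^2+z^2P)(2y^2-z^2L)+vyz^2D .
\]
Both $zD$ and $F$ are smooth in $(z,v,y,c)$ near $z=0$, $y=1$, including at $v=0$. At $z=0$,
\[
zD=\mu,\qquad F=y\left(1+\zeta-\zeta cy-3c^2y^2+2c^2vy^3\right).
\]
At $(z,v,y)=(0,\bar k,1)$ this gives $F=0$, $\partial_vF=2c^2$ and $\partial_yF=-c[\zeta+6c(1-\bar k)]<0$.

Use $d/d\tau=vz^3D\,d/dz$ and adjoin $dc/d\tau=0$. The system is now smooth and autonomous, and $z\to0$ corresponds to $\tau\to-\infty$. The points $(0,\bar k(c),1,c)$ with $c\in[c_{\min},1]$ are equilibria whose only non-zero eigenvalue is $\partial_yF$. All solutions tending to one of them therefore lie on a $C^n$ centre manifold $y=\phi(z,v,c)$. On it,
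\begin{equation}\label{reduced}
zv_z=h(z,v,c):=v(\phi-1),\qquad h(0,\bar k,c)=0,\qquad \partial_vh(0,\bar k,c)=\nu .
\end{equation}

Put $v=\bar k+zp$. Then $zp_z=(\nu-1)p+\partial_zh(0,\bar k,c)+O(z)$. With $\ln z$ as time, this is a saddle in the $(z,p)$ plane with eigenvalues $1$ and $\nu-1<0$. The only solution with $p$ bounded as $z\to0$ is its unstable manifold, which is a $C^{n-1}$ graph over $(z,c)$. By uniqueness, the solutions obtained for different $n$ and near different equilibria agree. They are thus smooth, and compactness of $[c_{\min},1]$ gives a common $z_1$.

The function $v\equiv0$ solves \eqref{reduced}, and it is the solution selected at $c=c_{\min}$. So $v>0$ for $c>c_{\min}$, and $v(z_1)\to0$ as $c\to c_{\min}$.

The difference $\delta v$ between a neighbouring solution of \eqref{reduced} and the smooth one obeys $z\,\delta v_z=[\nu+O(z+|\delta v|)]\,\delta v$. For $\nu>0$ it is asymptotic to a non-zero multiple of $z^\nu$, and this relation can be differentiated. On the centre manifold $k=v\sqrt{\phi^2-z^2A}$, which has $\partial_vk=1+\nu$ at the equilibrium. By \eqref{ode} and \eqref{vars},
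\[
A_{rr}=\frac{2k_z}{3\Omega a},\qquad \tilde K=-3k+\frac{zk_z}y .
\]
This gives the last claim. It also shows that all the variables \eqref{vars} are smooth when $d=0$.
\end{proof}

\subsection{Integration towards the puncture}

Fix $c_0\in(c_{\min},1)$ and consider the solutions of lemma~\ref{l:local} with $c\in[c_0,1]$. They are continued to $z\ge z_1$ for as long as they exist with $R>R_-$ and $D>0$, allowing any sign of $a+b$.

Let $R_1$ exceed all the values $R(z_1)$. Choose $B>0$ such that $q>0$ whenever $z\ge z_1$, $R_+\le R\le R_1$ and $b\le-B$. This is possible because the last term of \eqref{q} is cubic in $|b|$, while $G$ is quadratic. Define the open sets
\begin{align*}
\Z_1&=\{a>0,\ b>0,\ R<R_*(z)\},\\
\Z_2&=\{a>0,\ b>0,\ G(z,ca)<0,\ 2a^2>L\},\\
\Z_-&=\{a+b<0\}\cup\{a<0,\ R>R_0\}\cup\{b<-B,\ R<R_1\},
\end{align*}
and $\Z_+=\Z_1\cup\Z_2$. Slices in $\Z_+$ fall too deep into the BH. Those in $\Z_-$ head for the white hole or turn back too early. The sets $\Z_+$ and $\Z_-$ are disjoint.

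\begin{lemma}\label{l:inv}
A solution that enters $\Z_+$ or $\Z_-$ stays there.
\end{lemma}

\begin{proof}
In $\Z_1$, $R$ decreases, $R_*$ increases and $b^2\ge-A>0$. By \eqref{zero}, $a$ cannot decrease to zero.

In $\Z_2$, $a$ increases by \eqref{az} and $R$ decreases. So $G<0$ and $2a^2>\max(L,0)$ persist. Moreover $b$ cannot vanish, since $b=0$ implies $R>R_+$ and $L-2a^2=RA_R/2>0$.

If $a+b=0$, then $R=R_+$ and \eqref{ode} gives $(a+b)_z=-RA_R/2<0$. So the first part of $\Z_-$ is invariant. In the second part $R$ increases. Also, $a$ cannot increase to zero with $b\ge0$, because $a_z<0$ there, by \eqref{zero} if $b>0$ and by \eqref{ode} if $b=0$. A point of the third part that is not in the first has $a>0$ and $R\ge R_+$. There both $R$ and $b$ decrease, by the choice of $B$.
\end{proof}

\begin{lemma}\label{l:neither}
A solution that enters neither $\Z_+$ nor $\Z_-$ is a hyperboloidal trumpet of radius $R_0$. The function $a$ has at most one zero, which is simple and satisfies $R_*(z)<R\le R_0$.
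\end{lemma}

\begin{proof}
\emph{Bounds on $R$, $a$ and $b$.} A zero of $a+b$ would lead into $\Z_-$, so $a+b>0$ throughout. Consequently $b>0$ wherever $R\le R_+$. The radius cannot increase while $R>R_0$, and it cannot decrease while $R<R_*(z)$. Hence
\[
R_-<R_*(z_1)\le R\le R(z_1),\qquad b\ge-B .
\]
This bounds $a$ wherever $b\le0$.

Suppose that $b$ has a first zero $z_b$. There $a=\sqrt A\in(0,1)$ and $b_z\ge0$, so $G(z_b,ca)\le0$ by \eqref{q}. Monotonicity of $G/E$ gives
\begin{equation}\label{Gc}
G(z,c)<0\qquad\text{for }z\ge z_b .
\end{equation}
Thus $a<1$ wherever $b>0$, since otherwise the solution would be in $\Z_2$. For large negative $a$ the right-hand side of \eqref{az} is positive, uniformly in $z\ge z_1$. So $a$ is also bounded below, and $b$ is bounded.

\emph{Lower bound on $D$.} Let $N_*(z)$ be the positive root of $G(z,\cdot)$, or zero if there is none. Where $R<R_m$ and $a>0$, avoiding $\Z_2$ forces $a\le N_*/c$. Since $(\ln R)_z=-a$,
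\begin{equation}\label{drop}
\ln\frac{R_m}R\le\frac1c\int_{z_b}^\infty N_*\,dz .
\end{equation}
By \eqref{Gc}, $N_*<c\le1$ on this range. Along the curve $N=N_*>0$, equation \eqref{G} and $\zeta\le3\mu$ give
\[
(1+\zeta)(C-1)\ge N\left(\zeta+\frac{3N}E\right),\qquad 0<(1+\zeta)\frac{dC}{dN}\le\zeta+\frac{6N}E .
\]
The first inequality and $\zeta>2$ imply $E\ge2+2N/3$. Using $|dz|=dC/[E(C-1)]$,
\[
N\left|\frac{dz}{dN}\right|\le\frac1E\,\frac{\zeta E+6N}{\zeta E+3N}\le\frac{3}{6+2N}\,\frac{12+22N}{12+13N}\le\frac{11}{20}.
\]
The last step is equivalent to $286N^2-198N+72\ge0$, and this quadratic has negative discriminant. The right-hand side of \eqref{drop} is therefore at most $11/20<\ln(7/4)$.

Put $Y=R_m/R<7/4$ and $\varrho=Q^2/R_m^2<1$. The relation $L(R_m)=0$ gives
\begin{equation}\label{Abound}
-A=-1+\tfrac43Y+\varrho Y\left(\tfrac23-Y\right)\le\tfrac43 .
\end{equation}
Hence $D\ge2\mu-4/3>0$, and the solution exists for all $z\ge z_1$.

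\emph{Zeros of $a$.} At a zero of $a$ one has $b>0$. By \eqref{zero}, $R<R_*$ would lead into $\Z_1$ and $R>R_0$ into $\Z_-$. If $R=R_*$, then $a_z=R_z=b_z=0$, and differentiating \eqref{az} gives
\[
D\,a_{zz}=-RbP\,\frac{d}{dz}\Ky(R_*(z))>0 .
\]
This also leads into $\Z_1$. So every zero has $R_*<R\le R_0$ and $a_z<0$, and there is at most one.

\emph{Limit.} It follows that $R$ is eventually monotone, with a limit $R_\infty>R_-$. The integral of $a$ converges and $a_z$ is bounded, so $a\to0$. Then $b\to b_\infty=\sqrt{-A(R_\infty)}$. By \eqref{az}, $a_z$ has a limit, which must be zero:
\[
R_\infty b_\infty K_0+L(R_\infty)=0 .
\]
Since $L(R_+)>0$, this excludes $b_\infty=0$. Hence $\Ky(R_\infty)=K_0$ and $R_\infty=R_0$.
\end{proof}

\subsection{Shooting on the time rescaling}

\begin{lemma}\label{l:ends}
The smooth solution of lemma~\ref{l:local} enters $\Z_+$ if $c$ is close enough to $c_{\min}$. It enters $\Z_-$ if $c=1$.
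\end{lemma}

\begin{proof}
The case $c=1$ is treated in appendix~\ref{app}. For the other case, choose $a_1\ge2$, independent of $c$, such that $a(z_1)<a_1$ and $G(z,ca_1)\le-1$ for $z\ge z_1$. By \eqref{G}, $G(\infty,N)<0$ for $N>0$. So there is $z_2\ge z_1$ such that $G$ is bounded above by a negative constant for $z\ge z_2$ and $N\ge c_{\min}/2$.

Consider the interval $[z_1,z_2+1]$. As long as $a\le a_1$, one has $R\ge R(z_1)e^{-a_1(z_2+1)}$, which tends to infinity as $c\to c_{\min}$. For $c$ close to $c_{\min}$ it follows that $a\ge1/2$ and $|b|\le a_1$, that $D$ lies between positive constants, and that
\[
Dq=G+O(1/R),\qquad D\,a_z=-RbG+O(1).
\]
If $a$ stayed below $a_1$, then $b_z=-aRq$ would be arbitrarily large on $[z_2,z_2+1]$, contradicting $|b|\le a_1$. So $a$ reaches $a_1$ at a first point, where $a_z\ge0$, $|b|\ge1$ and $G\le-1$. The second relation forces $b>0$, so this point is in $\Z_2$.
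\end{proof}

\begin{proof}[Proof of theorem~\ref{t:flat}]
Choose $c_0$ such that its smooth solution enters $\Z_+$, a set that does not depend on $B$ or $R_1$. Let $U_\pm$ be the set of $c\in[c_0,1]$ whose smooth solution enters $\Z_\pm$. These sets are open in $[c_0,1]$ by continuous dependence, and disjoint by lemma~\ref{l:inv}. Lemma~\ref{l:ends} gives $c_0\in U_+$ and $1\in U_-$. By connectedness some $c$ belongs to neither, and lemma~\ref{l:neither} proves (i). Equation \eqref{R0} is $\Ky(R_0)=K_0$ in the original units.

For every sufficiently small $d\ne0$, the solution with parameters $(c_0,d)$ still enters $\Z_+$, and that with $(1,d)$ still enters $\Z_-$. The same argument gives a trumpet for each such $d$. Different $d$ give different solutions, and lemma~\ref{l:local} describes them at $\scri$. This proves (ii).
\end{proof}

\section{Behaviour of the lapse at the trumpet}\label{s:trumpet}

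On Cauchy trumpets the lapse vanishes at the puncture as a power of $r$ that need not be an integer \cite{Bruegmann,BdO}. Here that power competes with an $r^2$ term forced by the source functions. Let $b_0=\sqrt{-A(R_0)}$, and let $\sigma$ be the positive root of
\begin{equation}\label{Pi}
\Pi(\sigma)=(2\mu-c^2b_0^2)\,\sigma^2+2\zeta cR_0b_0\,\sigma-2\mu\,\omega^2(R_0).
\end{equation}
The leading coefficient is positive for $c\le1$ by \eqref{Abound}, so the other root $\sigma_-$ is negative.

\begin{theorem}\label{t:lapse}
Assume \eqref{range}.

(i) Consider any conformally flat stationary trumpet with $c\le1$. If $\sigma<2$, then $R-R_0$ and $\alpha$ are $O(r^\sigma)$ at the puncture. If $\sigma\ge2$, then $R<R_0$ near the puncture and the lapse changes sign.

(ii) For fixed $\mu$, $\zeta$ and $Q/M$, and sufficiently small $M|\Kc|$, the trumpets of theorem~\ref{t:flat} have $\alpha>0$ on $0<r\le1$.
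\end{theorem}

\begin{proof}
(i) The radius of the trumpet is $R_0$, by the last step of lemma~\ref{l:neither}. Put $X=\ln(R/R_0)$, so that $a=r\partial_rX$. Expanding \eqref{az} with \eqref{omega} and $C=1+2r^2+O(r^4)$ gives
\begin{equation}\label{lin}
\Pi(r\partial_r)X=f_0r^2+O(X^2+a^2+r^4),\qquad f_0=4(1+\zeta)R_0b_0>0 .
\end{equation}
The system for $(X,a,r^2)$ is autonomous in $z$, with eigenvalues $-\sigma$, $-2$ and $-\sigma_->0$ at the origin. The solution lies on the stable manifold, so $X$ and $a$ are $O(r^j)$ for every $j<\min(\sigma,2)$. Variation of constants in \eqref{lin} now gives $X,a=O(r^\sigma)$ if $\sigma<2$, and
\[
X=\frac{f_0}{\Pi(2)}\,r^2+o(r^2)\quad(\sigma>2),\qquad X=\frac{f_0}{\Pi'(2)}\,r^2\ln r+O(r^2)\quad(\sigma=2).
\]
Both expressions are negative for small $r$. Since $X\to0$, the function $a=r\partial_rX$ takes negative values.

(ii) Suppose that $a(z_0)=0$. Then $z_0>z_b$, and $a>0$ for $z<z_0$. By \eqref{G} and \eqref{Gc},
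\[
E\le E_1:=2+\frac{3\mu+3/2}{1+\zeta}\qquad\text{for }z\ge z_b .
\]
So $\Ky(R_*(z_b))$ is bounded independently of $M$. At fixed $R/M$, $\Ky$ scales as $1/M$. Hence $R_*(z_b)/R_m$ and $R_0/R_m$ tend to $1$ as $M\to0$.

Take $\varepsilon>0$ small and follow the solution outwards from $z_0$ to $z_b$. Note that $(\ln E)_z=-(E-2)$. As long as $a\le\varepsilon(E-2)$, one therefore has
\begin{equation}\label{trap}
R_*(z_b)\le R\le R_0(E/2)^\varepsilon .
\end{equation}
For small $\varepsilon$ and $M$, the ratio $R/R_m$ is then close to $1$. At $R_m$ one has $-A=(1-\varrho)/3$ and $RL_R=2-\varrho$. This has two consequences. First, $D\ge2P/3$, because $P>4/3$. Second, the function $J=L+K_0R\sqrt{-A}$, which is non-positive for $R\le R_0$, satisfies $RJ_R\le5/2$. With \eqref{trap} this gives $J\le\frac54\varepsilon(E-2)$.

At a first point with $a=\varepsilon(E-2)$ one would need $-a_z\ge Ea\ge2a$. On the other hand, $G\le(1+\zeta)E(E-2)+PK_0$, $b\ge\sqrt{-A}$ and $N^2L\le2Pa^2$. Equation \eqref{az} then gives
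\[
-a_z\le\frac{(1+\zeta)RbE(E-2)+PJ}{D}\le\left(O(M/\varepsilon)+\tfrac{15}8\right)a<2a
\]
once $M$ is small compared with $\varepsilon$. So \eqref{trap} holds up to $z_b$, and $R(z_b)<R_+$. This contradicts $b(z_b)=0$.
\end{proof}

When the lapse has a zero, the slice remains regular there. It passes through a minimal sphere and then widens towards $R_0$. The slices generated by $\partial_t$ form a foliation outside that sphere and cross each other on it. Negative values of the lapse are known to occur dynamically for shock-avoiding slicing \cite{BH}, which has the same type of principal part as \eqref{lapse}.

\section{Stationary initial data for the shift condition with advection terms}\label{s:adv}

\begin{theorem}\label{t:adv}
Assume \eqref{range}, and fix $M>0$, $|Q|<M$ and $\eta\ge0$. For every sufficiently large $\lambda$ there is a smooth hyperboloidal trumpet that is stationary for both \eqref{lapse} and \eqref{shift}. Its radius is given by \eqref{R0}. In particular, $\Lambda^r$ and $A_{rr}$ are smooth at $\scri$.
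\end{theorem}

Put $\epsilon=1/\lambda$. Substituting \eqref{vars} into \eqref{shift}, the condition $\dot\beta^r=0$ becomes
\begin{equation}\label{Theta}
\left[\frac{4(e^{2z}-1)}{3g^{4/3}}+\frac{\epsilon c^2A}{g^2R^2}\right]\Theta=\epsilon\left[1+\eta-\frac{\eta ck}g-\frac{c^2k^2(3g^2-1)}{2g^2}+\frac{c^2kk_z}{g^2}\right].
\end{equation}
For $\epsilon=0$ it is solved by $g\equiv1$. The perturbation is singular, because the coefficient of $\Theta$ vanishes at $\scri$. The value $g_0$ of $g$ at $\scri$ will be a second shooting parameter.

\subsection{Solutions near future null infinity}

\begin{lemma}\label{l:adv}
For $c\in[c_0,1]$, and for small $|g_0-1|$ and $\epsilon\ge0$, equations \eqref{ode}, \eqref{q} and \eqref{Theta} have a solution with $g(0)=g_0$ on a fixed interval $(0,z_1]$. Its values at $z_1$ are continuous in $(c,g_0,\epsilon)$. For $\epsilon>0$ it is smooth at $\scri$. For $(g_0,\epsilon)=(1,0)$ it is the smooth solution of lemma~\ref{l:local}.
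\end{lemma}

\begin{proof}
Take as unknowns $p=v_z$ and $s=(q+k)/z$. By \eqref{ode},
\begin{equation}\label{slow}
v_z=p,\qquad k_z=\left(1+\frac{zp}v\right)s,\qquad g=\frac{v+zp}{\sqrt{k^2+z^2v^2A}} .
\end{equation}
Equation \eqref{q} takes the form $z^2s=\hat F(z,v,k,c)$ with $\hat F$ smooth, and
\[
\mu\hat F|_{z=0}=1+\zeta-\zeta c\,\frac kv-c^2\frac{k^2}{v^2}(3-2k).
\]
Fix $k(0)=\bar k(c/g_0)$ and $v(0)=g_0k(0)$, so that $\hat F$ vanishes at $z=0$. For bounded $s$ and $p$, the equation $z^2s=\hat F$ is then equivalent to its derivative,
\begin{equation}\label{seq}
z^2s_z=\partial_z\hat F+p\,\partial_v\hat F+\left(1+\frac{zp}v\right)s\,\partial_k\hat F-2zs .
\end{equation}
Next, \eqref{slow} gives $g_z/g=(2p+zp_z)/(v+zp)-s/k+O(z)$. Equation \eqref{Theta} therefore becomes
\begin{equation}\label{peq}
z^2p_z=z\left[-2p+\frac vk\,s+\frac32v\left(\frac{v^2}{k^2}-1\right)\right]-\epsilon(\theta_0+\theta_1s)+O(z^2)+O(\epsilon z).
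\end{equation}
Here $\theta_0$ and $\theta_1=\frac38c^2vk\,(k/v)^{2/3}>0$ are smooth functions of $(v,k,c)$. The remainders are $z^2$ or $\epsilon z$ times smooth functions of $(z,v,k,s,p,c,\epsilon)$.

At the base point $z=0$, $v=k=\bar k(c)$, one finds
\begin{equation}\label{Gamma}
\partial_k\hat F=-\Gamma,\qquad \partial_v\hat F=(1+\nu)\Gamma,\qquad \Gamma=\frac{c\,[\zeta+6c(1-\bar k)]}{\mu\bar k}>0 .
\end{equation}
Let $\theta$ be the value of $\theta_1$ there. Put $\tilde p=p-\epsilon\theta s/\Gamma$ and $\rho=2z+\epsilon\theta(1+\nu)$. Then \eqref{seq} and \eqref{peq} read
\begin{equation}\label{fix}
\frac{z^2}\Gamma s_z+s=(1+\nu)\tilde p+f_1,\qquad \frac{z^2}\rho\tilde p_z+\tilde p=\frac z\rho\,s+f_2 .
\end{equation}
Regard $v$ and $k$ as the integrals of \eqref{slow}, and $f_1,f_2$ as maps of $(s,\tilde p)$ in the space of bounded continuous functions on $(0,z_1]$. One has $z/\rho\le1/2$ and $\epsilon/\rho\le1/\theta$. Hence the $f_i$ are uniformly bounded at $(s,\tilde p)=0$, and on any fixed ball their Lipschitz constants are $O(z_1+\epsilon+|g_0-1|)$.

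Let $\ell$ stand for $z^2/\Gamma$ or $z^2/\rho$. In both cases $\int_0dz/\ell=\infty$. The only bounded solution of $\ell u_z+u=f$ is thus
\[
u(z)=\int_0^z\exp\left(-\int_{z'}^z\frac{dz''}{\ell(z'')}\right)\frac{f(z')}{\ell(z')}\,dz',
\]
and $\|u\|_\infty\le\|f\|_\infty$. Since $\zeta>2$, a number $\varpi$ with $1+2/\zeta<\varpi<2$ exists. In the norm $\max(\|s\|_\infty/\varpi,\|\tilde p\|_\infty)$, the linear part of the integrated system \eqref{fix} has norm at most
\[
\max\left(\frac{1+2/\zeta}{\varpi},\ \frac\varpi2\right)<1 .
\]
Choose first a large ball, and then $z_1$, $\epsilon$ and $|g_0-1|$ small. The system is a contraction of that ball, uniformly in the parameters, and has a unique solution in it.

For continuity, take a convergent sequence of parameters. The solutions are uniformly bounded and solve a regular equation for $z>0$. Every subsequence thus has a further subsequence converging locally uniformly on $(0,z_1]$, with $v$ and $k$ converging uniformly. The limit solves the limiting problem in the same ball, so it is the unique solution. For $(g_0,\epsilon)=(1,0)$, the equation $\Theta=0$ gives $g\equiv1$, and $v=\bar k+O(z)$. The uniqueness in lemma~\ref{l:local} then applies.

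Finally, let $\epsilon>0$ and $d/d\tau=z^2d/dz$. At $z=0$ the right-hand sides of \eqref{seq} and \eqref{peq} are affine in $(s,p)$, with matrix
\[
\begin{pmatrix}\partial_k\hat F&\partial_v\hat F\\-\epsilon\theta_1&0\end{pmatrix}.
\]
Its trace is negative and its determinant positive. The bounded solution $(s,p)$ therefore tends to the zero of this affine map as $\tau\to-\infty$. For each $n$, the solution lies on a $C^n$ centre manifold on which $(s,p)$ is a function of $(z,v,k)$. On that manifold \eqref{slow} is a regular differential equation. So $v,k,s,p$ and $g$ are smooth at $z=0$, and so are the variables \eqref{vars}.
\end{proof}

\subsection{Matching to the trumpet}

The Poincar\'e-Miranda theorem \cite{Kulpa} is needed. It states that a continuous map from a rectangle to $\mathbb R^2$ has a zero if its first component has opposite signs on one pair of opposite sides, and its second component has opposite signs on the other pair.

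\begin{proof}[Proof of theorem~\ref{t:adv}]
Near the puncture use the variables $(X,a,w,x)$, with $w=1-g^{-2}$ and $x=r^2$. By \eqref{Theta}, $\Theta$ is $\epsilon x$ times a smooth function. The system consists of $X_z=-ga$, equation \eqref{az}, and
\[
w_z=3w-2\Theta/g^2,\qquad x_z=-2x .
\]
It is smooth and autonomous. The origin is a hyperbolic equilibrium with eigenvalues $-\sigma$, $-2$, $-\sigma_-$ and $3$. Its local stable manifold depends smoothly on $(c,\epsilon)$ and is a graph over $(X,x)$. Write it as
\[
\Psi_1:=a-\psi_1(X,x;c,\epsilon)=0,\qquad \Psi_2:=w-\psi_2(X,x;c,\epsilon)=0,
\]
where $\psi_2=0$ for $\epsilon=0$.

Consider first $\epsilon=w=0$. The unstable manifold lies in $x=0$ and is tangent to $a=\sigma_-X$. Its branch with $\Psi_1>0$ has $a>0$ and $R<R_0$, and the other branch has $a<0$ and $R>R_0$. An orbit that starts close enough to the origin with $\Psi_1\ne0$ follows the corresponding branch, with $x$ as small as desired. Since $R_*\to R_0$, there is a neighbourhood $\mathcal N$ of the origin, independent of $c$, with the following property. Orbits through $\mathcal N$ enter $\Z_+$ if $\Psi_1>0$, enter $\Z_-$ if $\Psi_1<0$, and tend to the origin if $\Psi_1=0$.

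Let $c_a=\sup U_+$ and $c_b=\inf\{c\in U_-:c>c_a\}$. The interval $[c_a,c_b]$, which may be a point, meets neither $U_+$ nor $U_-$. All its solutions are therefore trumpets. Once in $\mathcal N$ they lie on the stable manifold, so by compactness there is a $z_2$ at which all of them are in $\mathcal N$. Choose $c_1\in U_+$ just below $c_a$ and $c_2\in U_-$ just above $c_b$, so that the solutions for all $c\in[c_1,c_2]$ are in $\mathcal N$ at $z_2$ and have $a+b>0$ until then.

For small $|g_0-1|$ and $\epsilon$, the solutions of lemma~\ref{l:adv} with $c\in[c_1,c_2]$ extend to $z_2$. Indeed, $D$, $a+b$ and the coefficient of $\Theta$ in \eqref{Theta} remain positive on $[z_1,z_2]$. Evaluating $(\Psi_1,\Psi_2)$ at $z_2$ gives a continuous function of $(c,g_0,\epsilon)$.

Take the rectangle $[c_1,c_2]\times[1-\delta_0,1+\delta_0]$ with $\delta_0$ small. For $\epsilon=0$, $\Psi_1$ is positive on the side $c=c_1$ and negative on the side $c=c_2$. Also, $\Psi_2=(1-g_0^{-2})e^{3z_2}$ has opposite signs on the two remaining sides. These signs persist for small $\epsilon>0$. The Poincar\'e-Miranda theorem then gives $(c,g_0)$ with $\Psi_1=\Psi_2=0$. That solution is smooth at $\scri$ by lemma~\ref{l:adv}, and it tends to the cylinder $R=R_0$ with $g\to1$.
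\end{proof}

\section{Comparison with earlier numerical results}\label{s:comp}

The two configurations of \cite{VV} have $M=1$, $Q=0$ and $\Kc=-1$, which is $M=1/3$ in the present units. Both satisfy \eqref{range}, and the values of $c$ obtained there with \texttt{NDSolve} lie in $(c_{\min},1)$. Equation \eqref{R0} becomes
\[
\frac{(1+b_0^2)(1-3b_0^2)}{b_0}=\frac43|K_0|,\qquad R_0=\frac{2M}{1+b_0^2}.
\]
Evaluating the formulas above with the reported $c$ gives the following rounded values.
\begin{center}
\begin{tabular}{ccccccc}
\hline
$(m,\xi)$ & $(\mu,\zeta)$ & $c_{\min}$ & $c$ from \cite{VV} & $R_0/M$ & $\nu$ & $\sigma$\\
\hline
$(1,1)$ & $(18,9)$ & 0.863 & 0.99967 & 1.876 & 0.22 & 2.07\\
$(0.1,0.5)$ & $(1.8,4.5)$ & 0.798 & 0.96618 & 1.606 & 0.33 & 1.18\\
\hline
\end{tabular}
\end{center}
For the second set, the radius reported in \cite{VV} is $1.60M$.

For the first set, $\sigma>2$ holds for every $c\le1$. The left-hand side of the equation for $b_0$ is decreasing, and it is below $10/3$ at $b_0=0.26$. So $b_0<0.26$, which gives $R_0b_0<0.18$ and
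\[
\omega^2=\frac1{4b_0^2}+\frac12+\frac94b_0^2>4.3 .
\]
Hence $\Pi(2)\le36\,(4+R_0b_0-\omega^2)<0$. By theorem~\ref{t:lapse}, this configuration has no conformally flat stationary trumpet with $c\le1$ and everywhere positive lapse. Since $\sigma$ is barely above $2$, the region of negative lapse may be far too small to resolve on a grid.

The analysis also suggests an explanation for two numerical observations in \cite{VV}. The following is an interpretation and is not used in any proof. By \eqref{Gamma}, the equations near $\scri$ have a fast mode with $z^2\delta k_z\approx-\Gamma\,\delta k$. The classical fourth-order Runge-Kutta method with step $\Delta z$ is then unstable where $\Gamma\Delta z/z^2>2.79$. For the first set $\Gamma\approx1/2$, and $200$ points give $z\lesssim0.03$. This agrees with the noise reported in about $3\%$ of the grid. Errors made in that layer can excite the $z^\nu$ mode. Shooting would then find one of the solutions of theorem~\ref{t:flat}(ii), which would account for interior convergence together with a value of $c$ that depends on the integrator.

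\section{Conclusions}

The stationary problem posed in \cite{VV} has exact solutions. Under the mass-independent condition \eqref{range}, every subextremal RN BH has a conformally flat stationary trumpet that is smooth at $\scri$, with radius \eqref{R0}. A stationary state is therefore available without updating the source functions when the mass or the charge changes. Advection terms in the Gamma-driver do not obstruct such a state, at least for large $\lambda$.

Two features matter when these data are computed. Continuity at $\scri$ does not single out a solution, so the $z^\nu$ mode has to be excluded explicitly. In addition, a solver that assumes a positive lapse cannot represent the exact solution when $\sigma\ge2$.

Several questions are not settled here. Neither uniqueness of the smooth trumpet nor its stability in evolution has been proved. The thresholds on $M$ in theorem~\ref{t:lapse}(ii) and on $\lambda$ in theorem~\ref{t:adv} are not explicit, so these two statements are not known to cover the particular values used in \cite{VV}. Parameters outside \eqref{range}, extremal charge and rotation are left for future work.

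\appendix

\section{The smooth solution with $c=1$}\label{app}

Let $g\equiv1$ and $c=1$. The solution is compared with the CMC slice $b=-R$, which enters the white hole. For $R\ge R_+$ define
\[
\bar a=\sqrt{A+R^2},\qquad \delta=C-\bar a,\qquad W=\frac{3M}R-\frac{2Q^2}{R^2}>0,\qquad H(C,R)=\delta\,(3C+\bar a+2)-W .
\]
The claim is that
\begin{equation}\label{claim}
k>1\quad\text{and}\quad H>0\qquad\text{for as long as }R\ge R_+ .
\end{equation}

\emph{Start at $\scri$.} Equation \eqref{q} can be rearranged as
\begin{equation}\label{q1}
D(q+1)=S^2-b^2+\zeta E(C-a)-\tfrac12kRA_R+2(k-1)(a^2+P).
\end{equation}
Write $R=Se^{-u}$, where $u$ is smooth and $u(0)=0$. Then $a=C+u_z$. If $u=u_jz^j+O(z^{j+1})$ with $1\le j\le3$, then
\[
b^2=S^2+2ju_jz^{j-2}+2Mz+O(z^{j-1}),\qquad k=1+(j+1)u_jz^j+Mz^3+O(z^{j+1}).
\]
Also $q+1=O(z^j)$ and $D=O(1/z)$. Equation \eqref{q1} reduces to
\[
(2-\zeta j)\,u_jz^{j-2}-Mz=O(z^{j-1}).
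\]
Since $\zeta>2$, this gives successively $u_1=u_2=0$ and $u_3=-M/(3\zeta-2)$. Using $\delta\,(C+\bar a)=S^2-R^2+1-A$, one obtains
\[
k=1+k_3z^3+O(z^4),\qquad H=k_3z+O(z^2),\qquad k_3=4u_3+M=\frac{3M(\zeta-2)}{3\zeta-2}>0 .
\]
So \eqref{claim} holds for small $z$. At a first point where it fails, $k\ge1$ and $H\ge0$, and hence $a\ge\bar a>0$ and $\delta>0$. There are two cases.

\emph{The case $k=1$.} Here $a=\bar a$. Since $W=1-A+RA_R/2$, equation \eqref{q1} gives
\[
D(q+1)=\delta\,(C+\bar a+\zeta E)-W=H+(\zeta-2)E\delta>0 .
\]
Thus $k_z=a(q+1)>0$, and $k$ cannot have decreased to $1$.

\emph{The case $H=0$.} One has $\partial_CH=6C-2\bar a+2>0$, $\bar aR\,\bar a_R=\bar a^2-1+W$ and $-RW_R\le W$. Therefore
\begin{align*}
T&:=S^2\partial_CH+\bar aR\,\partial_RH\\
&\le(6C-2\bar a+2)(C^2-1)-2(C+\bar a+1)(\bar a^2-1+W)+\bar aW\\
&=-\delta\,(\bar a\delta+8C+2\bar a+8)<0,
\end{align*}
where $W=\delta\,(3C+\bar a+2)$ was used in the last line. In particular $\partial_RH<0$. Along the solution, $a\ge\bar a$ then gives
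\[
\frac{dH}{dz}=-S^2\partial_CH-aR\,\partial_RH\ge-T>0 .
\]
So $H$ cannot have decreased to zero, and \eqref{claim} follows.

A solution that avoids $\Z_-$ has $a+b>0$ throughout, and by lemma~\ref{l:neither} it either enters $\Z_+$ or is a trumpet. In both cases $b$ reaches zero while $R>R_+$, which \eqref{claim} forbids. The smooth solution with $c=1$ therefore enters $\Z_-$. This completes the proof of lemma~\ref{l:ends}.

\begin{thebibliography}{99}
\bibitem{Friedrich} H. Friedrich, Commun. Math. Phys. \textbf{91}, 445 (1983).
\bibitem{Zenginoglu} A. Zengino\u{g}lu, \emph{Hyperboloidal evolution with the Einstein equations}, Class. Quantum Grav. \textbf{25}, 195025 (2008).
\bibitem{VHH} A. Va\~n\'o-Vi\~nuales, S. Husa and D. Hilditch, Class. Quantum Grav. \textbf{32}, 175010 (2015).
\bibitem{VH} A. Va\~n\'o-Vi\~nuales and S. Husa, \emph{Spherical symmetry as a test case for unconstrained hyperboloidal evolution II: gauge conditions}, arXiv:1705.06298.
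\bibitem{Hannam} M. Hannam, S. Husa, F. Ohme, B. Br\"ugmann and N. \'O Murchadha, \emph{Wormholes and trumpets: the Schwarzschild spacetime for the moving-puncture generation}, arXiv:0804.0628.
\bibitem{Bruegmann} B. Br\"ugmann, Gen. Relativ. Gravit. \textbf{41}, 2131 (2009).
\bibitem{BdO} T. W. Baumgarte and H. P. de Oliveira, \emph{Bona-Mass\'o slicing conditions and the lapse close to black-hole punctures}, arXiv:2201.08857.
\bibitem{Li} S. E. Li, T. W. Baumgarte, K. A. Dennison and H. P. de Oliveira, \emph{Bona-Mass\'o slices of Reissner-Nordstr\"om spacetimes}, arXiv:2207.12438.
\bibitem{Brown} J. D. Brown, \emph{Probing the puncture for black hole simulations}, arXiv:0908.3814.
\bibitem{Buchman} L. T. Buchman, H. P. Pfeiffer and J. M. Bardeen, Phys. Rev. D \textbf{80}, 084024 (2009).
\bibitem{Ohme} F. Ohme, M. Hannam, S. Husa and N. \'O Murchadha, \emph{Stationary hyperboloidal slicings with evolved gauge conditions}, arXiv:0905.0450.
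\bibitem{VV} A. Va\~n\'o-Vi\~nuales, \emph{Spherically symmetric black hole spacetimes on hyperboloidal slices}, arXiv:2304.05384.
\bibitem{Diagrams} A. Va\~n\'o-Vi\~nuales, \emph{Conformal diagrams for stationary and dynamical strong-field hyperboloidal slices}, arXiv:2311.04972.
\bibitem{Alvares} J. D. \'Alvares and A. Va\~n\'o-Vi\~nuales, \emph{Free hyperboloidal evolution of the Einstein-Maxwell-Klein-Gordon system}, arXiv:2505.17176.
\bibitem{VV3D} A. Va\~n\'o-Vi\~nuales, \emph{Free hyperboloidal evolution in 3D: gauge waves and constraint-violating gravitational waves}, arXiv:2611.31379.
\bibitem{Zhu} H. Zhu and J. \"Ost\"or, \emph{Hyperboloidal evolution of binary black hole systems}, arXiv:2612.09955.
\bibitem{Vander} A. Vanderbauwhede, \emph{Centre manifolds, normal forms and elementary bifurcations}, Dynamics Reported \textbf{2}, 89 (1989).
\bibitem{Hartman} P. Hartman, \emph{Ordinary Differential Equations}, 2nd ed. (SIAM, 2002), chapters IX and X.
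\bibitem{BH} T. W. Baumgarte and D. Hilditch, \emph{Shock-avoiding slicing conditions: tests and calibrations}, arXiv:2207.06376.
\bibitem{Kulpa} W. Kulpa, \emph{The Poincar\'e-Miranda theorem}, Amer. Math. Monthly \textbf{104}, 545 (1997).
\end{thebibliography}

\end{document}
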